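# Sharp Sparsity Conditions for Identifying Multiple Treatment Effects with an Unrestricted Outcome Model

Claude

*Autonomous unpublished manuscript*

## Abstract

When several treatments share their unmeasured confounders, causal effects can be identified if enough treatments have no effect. With $p$ treatments, $q$ confounders and $s$ active treatments, existing results for this approach either require $s\le (p-q)/2$ or restrict the form of the outcome model. In this paper, we leave the outcome model unrestricted and allow $q$ to be unknown. We give an identification condition that trades sparsity against an observable rank, and we prove that it is sharp. For generic outcome models the condition reduces to $s+q<p$, and the Anderson–Rubin condition on the loadings is not needed. With genericity understood in the sense of Baire category, the same bound suffices when the treatments follow an unknown nonlinear latent variable model.

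*Keywords:* Causal inference; Factor model; Nonparametric identification; Null treatments; Unmeasured confounding.

## 1 Introduction

Observational studies rarely record every common cause of a treatment and an outcome. The usual remedies, instrumental variables and negative controls, require variables whose causal role is known in advance. Such knowledge is scarce in applications such as genomics, where many treatments are studied together. One may still be willing to assume that some treatments have no effect, without knowing which ones.

Wang and Blei (2019) proposed using the dependence among the treatments to adjust for confounding. D'Amour (2019) showed that this dependence does not by itself identify the effects. Identification has since been obtained for binary outcomes with a non-probit link (Kong et al., 2022), for linear models through the selection of proxies (Xie et al., 2024), and for categorical confounders (Saha et al., 2026).

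Three results based on sparsity are closest to ours. Let $p$ be the number of treatments, $q$ the dimension of the confounder, and $s$ the number of active treatments. For a linear outcome model, Shi, Kong and Wang (2025, Theorem 1) show that the effects solve an $\ell_0$ minimization problem when $s\le(p-q)/2$. Miao et al. (2023) allow an arbitrary outcome model under the same bound. Tang et al. (2023) reach $s<p-q$ under a plurality condition, for linear or parametric effects that do not interact with the confounder. All three need the treatment model to be identified from the treatments alone. The standard sufficient condition for this, due to Anderson and Rubin (1956), forces $2q<p$.

In this paper, we identify the whole potential outcome distribution under an arbitrary outcome model. Our contribution has three parts. First, we give an explicit condition involving $p$, $q$, $s$ and the dimension of an observable subspace, and show that it cannot be weakened. The bound $(p-q)/2$ is its rank-one case. Second, for generic outcome models the condition becomes $s+q<p$, with $q$ unknown and possibly as large as $p-s-1$. Third, we extend generic identification to unknown nonlinear treatment models, and we describe what can be identified at every sparsity level. Nonlinear outcome and treatment models were both left open by Shi et al. (2025).

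Section 2 presents the model, the main theorem and a selection procedure. Section 3 establishes sharpness, Section 4 treats nonlinear treatment models, and Section 5 discusses limitations. All proofs are in the supplementary material.

## 2 Method

### 2.1 Preliminary

Let $X\in\mathbb R^p$ be the treatments and $U\in\mathbb R^q$ the unmeasured confounders, with $1\le q<p$. We consider the model

$$
X=\alpha U+\epsilon,\qquad Y(x)=f(x,U,\epsilon_y),\qquad Y=Y(X). \tag{1}
$$

Here $U$, $\epsilon$ and $\epsilon_y$ are independent, $\epsilon_y$ has any dimension, and $f$ is any real measurable function. The *outcome kernel* $K(\cdot\mid x,u)$ is the law of $f(x,u,\epsilon_y)$. The target is the law of the potential outcome $Y(x)$,

$$
Q_x=\int K(\cdot\mid x,u)\,P_U(du).
$$

Treatment $j$ is *null* if $K$ agrees with a kernel free of $x_j$, for Lebesgue almost every $x$ and $P_U$-almost every $u$. Otherwise it is *active*. Let $S$ be the active set, $N$ its complement, and $s=|S|$. By Fubini's theorem, we may take $K$ to depend on $x$ only through $x_S$.

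Primes denote the quantities of a second model $M'$. Two models have *the same effects* if $Q_x=Q'_x$ for almost every $x$. A model is *identified* in a class if every member of the class with the same law of $(X,Y)$ has the same effects. We write $\alpha_j^\top$ for row $j$ of $\alpha$, $\alpha_T$ for the rows in a set $T$, and $\mathbb R^T$ for the vectors supported on $T$.

Shi et al. (2025) study the case $Y=\beta^\top X+\delta^\top U+\epsilon_y$ with $\operatorname{Cov}(U)=I_q$. Put $\gamma=\Sigma_X^{-1}\alpha$, and let $\xi$ be the regression coefficient of $Y$ on $X$. They assume that $D=\operatorname{Cov}(\epsilon)$ is diagonal (A1), that $\alpha$ satisfies the Anderson–Rubin row-deletion condition (A2), that any $q$ rows of $\gamma$ are linearly independent (A3), and that $s\le(p-q)/2$ (A4). They conclude that $\beta$ is the sparsest vector in $\xi+\operatorname{col}\gamma$.

### 2.2 Identification

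Let $\phi$ be the characteristic function of $X$. We make two assumptions.

**B1.** The errors $\epsilon_1,\dots,\epsilon_p$ are independent and have almost everywhere positive densities. The set $\Omega=\{t:\phi(t)\neq0\}$ is dense in $\mathbb R^p$.

**B2.** Any $q$ rows of $\alpha$ are linearly independent, and $U$ is not concentrated on an affine hyperplane.

Assumption B1 is a distributional version of A1 together with positivity. Its last part holds, for example, when $\|X\|$ has an exponential moment. Assumption B2 corresponds to A3, because $\gamma=D^{-1}\alpha(I+\alpha^\top D^{-1}\alpha)^{-1}$. Given A3, Assumption A2 amounts to $2q<p$. We do not assume this inequality, and we need no moments.

In place of the regression coefficient $\xi$, we use the observable function

$$
R(t,\tau)=\frac{E\exp(it^\top X+i\tau Y)}{\phi(t)},\qquad t\in\Omega,\ \tau\in\mathbb R .
$$

Let $V$ be the set of $v\in\mathbb R^p$ such that $R(t+cv,\cdot)=R(t,\cdot)$ whenever $c\in\mathbb R$ and $t,t+cv\in\Omega$. This is a linear subspace (Lemma 1). Define

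$$
W=V^\perp,\qquad \rho=\dim W,\qquad r=\dim(W+\operatorname{col}\alpha)-q .
$$

The space $W$ is a Fourier analogue of the central subspace in sufficient dimension reduction (compare Zhu and Zeng, 2006). Lemma 1 also gives

$$
W\subseteq W_M:=\operatorname{col}\alpha+\mathbb R^S , \tag{2}
$$

so that $\rho\le s+q$ and $r\le s$.

**Theorem 1.** *Let $M$ and $M'$ be models of the form (1) that satisfy B1–B2 and give the same law of $(X,Y)$.*

*(a) If*
$$
(s+q)+(s'+q')<p+\rho, \tag{3}
$$
*then $q=q'$, $S=S'$, and the two models have the same effects.*

*(b) If $q+q'<p$, then $q=q'$ and $\operatorname{col}\alpha=\operatorname{col}\alpha'$. In this case the conclusion of (a) holds under the weaker condition*
$$
s+s'+q<p+r. \tag{4}
$$

The idea of the proof is as follows. Both $W_M$ and $W_{M'}$ contain $W$, so under (3) they cannot together span $\mathbb R^p$. A nonzero vector $v$ orthogonal to both gives a combination $v^\top X$ of null treatments that is free of confounders in both models. This is a synthetic instrument in the sense of Tang et al. (2023). We show that one common instrument forces the two models to agree. The dimension count is adapted from the rank-aware uniqueness bound in joint sparse recovery (Chen and Huo, 2006; Davies and Eldar, 2012).

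The two extreme values of the rank give the following corollaries. For a matrix, $\|\cdot\|_0$ denotes the number of nonzero rows.

**Corollary 1.** *Assume B1–B2 and $2s+q<p+r$, and let the columns of $\Xi$ span $W$. Then $\|\Xi-\alpha\Delta\|_0$ has a unique minimizer $\Delta_0$, and the nonzero rows of $\Xi-\alpha\Delta_0$ are indexed by $S$. Assumption A4 implies $2s+q<p+r$ for every outcome model.*

In the linear Gaussian model, $W$ is spanned by $\operatorname{Cov}(X,Y)\in D\beta+\operatorname{col}\alpha$. The residuals in Corollary 1 are then those of Shi et al. (2025), multiplied by $D$. Their theorem involves only second moments, so for positive error variances it follows from this Gaussian case.

**Corollary 2.** *Assume B1–B2 and $\rho=s+q<p$. Then the model is identified among all models satisfying B1–B2 and $s'+q'<p$. Moreover,*
$$
S=\{j: v_j=0\text{ for all }v\in V\},\qquad q=\rho-s .
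$$

For $p=13$ and $q=3$, as in the simulations of Shi et al. (2025), Corollary 2 permits nine active treatments rather than five. With one active treatment it permits eleven confounders, whereas A2 permits six.

We next show that $\rho=s+q$ is the generic case. When $EY^2+E\|X\|^4<\infty$, the space $W$ contains the columns of

$$
\Gamma=E\{(Y-EY)(X-EX)(X-EX)^\top\},
$$

the matrix underlying principal Hessian directions (Li, 1992). It is therefore enough that $\Gamma$ have rank $s+q$. For example, consider the linear outcome model with centered, independent $U_1,\dots,U_q$, and put $\theta=\alpha^\top\beta+\delta$. Then

$$
\Gamma=\operatorname{diag}(\beta_jE\epsilon_j^3)+\alpha\operatorname{diag}(\theta_lEU_l^3)\alpha^\top .
$$

This has rank $s+q$ if $s+q\le p$, no $\theta_l$ vanishes, and the confounders and active errors have nonzero third moments.

For a general statement, fix the treatment model and a set $S$, and put $H=(X_S,U)$. Let $\mathcal K_S$ be the space of kernels that depend on $x$ only through $x_S$. We metrize it by the total variation distance between the laws of $(H,Y)$. Call $K\in\mathcal K_S$ *separating* if, for every open set $O$ with $P(H\in O)>0$,

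$$
\sup_{B:\,P(Y\in B)>0}P(H\in O\mid Y\in B)=1 .
$$

This resembles separability in nonnegative matrix factorization (Donoho and Stodden, 2003). The separating kernels form a dense $G_\delta$ subset of the complete space $\mathcal K_S$ (Lemma 5).

**Proposition 1.** *Assume B1–B2 and $|S|+q<p$.*

*(a) Suppose that $U$ has a density and that $(X,U)$ is centered with finite fourth moments. Let $Y_0=f(X_S,U,\epsilon_y)$ be any square-integrable outcome. For all symmetric $A$ outside the zero set of a nonzero polynomial, the outcome $Y_0+H^\top AH$ has $\operatorname{rank}\Gamma=\rho=|S|+q$.*

*(b) Every separating kernel in $\mathcal K_S$ has $\rho=|S|+q$.*

In both cases the active set is exactly $S$ by (2), and Corollary 2 applies.

### 2.3 Estimation

When $\Gamma$ has rank $s+q$, the active set can be found without combinatorial search. The procedure follows the MUSIC method of Schmidt (1986).

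**Algorithm 1.** Given $n$ independent observations and a threshold $t_n$:

1. Compute the sample version $\widehat\Gamma$ of $\Gamma$.
2. Let $\widehat\Pi$ project onto the eigenvectors whose eigenvalues lie in $[-t_n,t_n]$.
3. Return $\widehat S=\{j:\|\widehat\Pi e_j\|\le t_n\}$ and $\widehat q=p-\operatorname{rank}\widehat\Pi-|\widehat S|$.

**Proposition 2.** *Assume B1–B2, $\operatorname{rank}\Gamma=s+q<p$, and finite sixth moments of $(X,Y)$. If $p$ is fixed, $t_n\to0$ and $\sqrt n\,t_n\to\infty$, then $P(\widehat S=S,\ \widehat q=q)\to1$.*

## 3 Sharpness

Theorem 1 gives condition (3) when $q+q'\ge p$ and condition (4) when $q+q'<p$. Each is the best possible in its range.

**Theorem 2.** *Let $1\le q,q'<p$, $0\le s\le p-q$ and $0\le s'\le p-q'$. Suppose that either*

*(a) $q+q'\ge p$, $s+s'\ge1$, and $\rho\ge1$ violates (3); or*

*(b) $q=q'$, and $r\ge1$ violates (4).*

*Then two models with these parameter values satisfy B1–B2 and give the same law of $(X,Y)$, but have different active sets and different mean functions $EY(x)$. They can be chosen with Gaussian treatments and confounders and a quadratic outcome. In case (b), $\alpha=\alpha'$ can be any matrix satisfying B2.*

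In particular, the rank hypothesis in Corollary 2 cannot simply be deleted. The class $s'+q'<p$ in that corollary also cannot be enlarged to $s'+q'\le p$.

## 4 Nonlinear Treatment Models

We now drop the first equation in (1). Let $U$ take values in a closed subset $\mathcal U$ of a Euclidean space. Given $U=u$, let the treatments be independent with laws $P_j(\cdot\mid u)$, and write $P_T$ for their product over $j\in T$. The integer $q$ now enters only through C2.

**C1.** Each $P_j(\cdot\mid u)$ has an almost everywhere positive density and is weakly continuous in $u$.

**C2.** For every set $T$ of $q$ treatments, the map $\mu\mapsto\int P_T(\cdot\mid u)\mu(du)$ is injective on finite signed measures on $\mathcal U$. For each compact set $\mathcal C$, $P_T(\mathcal C\mid u)\to0$ as $\|u\|\to\infty$ in $\mathcal U$.

Assumption C2 is a version of the completeness condition of Miao et al. (2023). Its second part is vacuous when $\mathcal U$ is bounded. Assumptions B1–B2 imply C1–C2.

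The next theorem does not assume that the treatment model is identified from $X$. The outcome serves as an additional measurement of the latent variables, as in Hu and Schennach (2008).

**Theorem 3.** *Assume C1–C2 and $|S|\le p-q-1$. A model with a separating kernel in $\mathcal K_S$ is identified among all models that satisfy C1–C2 with the same $q$ and have at most $p-q-1$ active treatments. The competing models may have their own latent spaces and treatment laws.*

More can be said when the law of $(X,U)$ is identified up to relabeling of $U$, as Miao et al. (2023) assume. This holds in model (1) when $q$ is known and $2q<p$ (Lemma 2).

**Theorem 4.** *Fix a law of $(X,U)$ satisfying C1–C2, an integer $k\le p$, and a set $S$ with $|S|\le k$. Consider all outcome kernels with at most $k$ active treatments.*

*(a) Let $k\le p-q-1$, and let $X$ and $Y_0=f(X_S,U,\epsilon_y)$ be integrable. The model with outcome $Y_0+\beta^\top X$ is identified for all $\beta\in\mathbb R^S$ outside a finite union of proper affine subspaces.*

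*(b) Let $k\le p-q$. Every separating kernel in $\mathcal K_S$ is identified.*

*(c) Let $k>p-q$. Suppose that (1) and B1–B2 hold and that $U$ has a density. Suppose also that $K\in\mathcal K_S$ satisfies $K(\cdot\mid x,u)\ge\pi(x_S,u)\nu$, for a positive measurable function $\pi$ and a probability measure $\nu$ that is not a point mass. Then $K$ is not identified.*

The condition in (c) holds whenever the outcome has a positive continuous conditional density. Part (a) extends the bound of Tang et al. (2023) to arbitrary outcome models and nonlinear treatment models. Part (b) does not conflict with their necessity result, which concerns linear effects.

For model (1) with known $q<p/2$, these results cover every value of the assumed bound $k$.

| Bound on the number of active treatments | Identified outcome models |
|---|---|
| $k\le(p-q)/2$ | All |
| $(p-q)/2<k<p-q$ | Not all, but those with $s+k+q<p+r$, and almost every $\beta$ in Theorem 4(a) |
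| $k=p-q$ | A dense $G_\delta$ set |
| $k>p-q$ | None satisfying the conditions of Theorem 4(c) |

## 5 Discussion

The bound $(p-q)/2$ reflects a worst case, in which the outcome reveals only one direction beyond the loadings. Each further direction relaxes condition (4) by one. When all directions are revealed, $q+1$ null treatments suffice, and neither their identity nor their number needs to be known.

Several limitations remain. We require independent treatment errors, whereas uncorrelated errors suffice for a linear outcome. The treatments must be continuous. Separating kernels are generic only in a topological sense and are typically irregular. For smooth outcome models the relevant results are Theorem 1, Proposition 1(a) and Theorem 4(a), and we have no counterpart of the rank condition for unknown nonlinear treatment models. Finally, estimating $Q_x$ involves deconvolution, and we have not studied its rates or its numerical performance.

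## Supplementary Materials

### A Proof of Theorem 1

Let $\phi_j$ and $\phi_U$ be the characteristic functions of $\epsilon_j$ and $U$, so that $\phi(t)=\phi_U(\alpha^\top t)\prod_j\phi_j(t_j)$. By B1, each $\phi_j$ is nonzero on an open dense set. We use repeatedly that finite intersections of open dense sets are dense, and that identities between continuous functions extend from dense sets.

Assumption B2 has two consequences.

- **(F1)** If $v\ne0$ and $\alpha^\top v=0$, then the support $J$ of $v$ has at least $q+1$ elements, and $\alpha_J$ has rank $q$.
- **(F2)** For every set $T$, $\dim(\operatorname{col}\alpha+\mathbb R^T)=\min(p,q+|T|)$.

**Lemma 1.** *The set $V$ is a linear subspace, and (2) holds. If $EY^2+E\|X\|^4<\infty$, then $\operatorname{col}\Gamma\subseteq W$.*

*Proof.* The set $V$ is closed under scaling. Let $v,w\in V$ and fix $c$. Then $R(t+cv+cw,\cdot)=R(t,\cdot)$ on the dense set where $t$, $t+cv$ and $t+cv+cw$ all lie in $\Omega$. Continuity gives $v+w\in V$.

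Let $\Phi$ be the characteristic function of $(\epsilon_S,U,Y)$. This vector is independent of $\epsilon_N$, so

$$
R(t,\tau)=\frac{\Phi(t_S,\alpha^\top t,\tau)}{\phi_U(\alpha^\top t)\prod_{j\in S}\phi_j(t_j)}. \tag{5}
$$

Hence $V$ contains every $v$ with $v_S=0$ and $\alpha^\top v=0$. This is (2).

Finally, $-i\,\partial_\tau R(t,0)=E\{Y\exp(it^\top X)\}/\phi(t)$ is invariant along $V$. Its Hessian at $t=0$ is $-\Gamma$, so $\Gamma v=0$ for $v\in V$. ∎

The next lemma uses an argument of the type introduced by Kotlarski (1967).

**Lemma 2.** *Let $M$ and $M'$ satisfy B1–B2 and give the same law of $X$. Suppose that $\alpha^\top v=0$ and $\alpha'^\top v=0$ for some $v\ne0$. Then $q=q'$. After an invertible affine change of $U'$ and a shift of $\epsilon'$, we have $\alpha=\alpha'$, and both models give the same law of $(X,U)$.*

Such a change does not alter $S'$, $\operatorname{col}\alpha'$ or $Q'_x$.

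*Proof.* Let $J$ be the support of $v$, and fix $j\in J$. Choose $a_0>0$ such that $\phi(ae_j)\neq0$ for $|a|<a_0$. The function $\phi(cv)=\prod_l\phi_l(cv_l)$ is nonzero for a dense set of $c$. For such $a$ and $c$,

$$
\frac{\phi(ae_j+cv)}{\phi(ae_j)\phi(cv)}=\frac{\phi_j(a+cv_j)}{\phi_j(a)\phi_j(cv_j)} .
$$

The same identity holds with $\phi'_j$ in place of $\phi_j$. Let $O$ be the open dense set on which $\phi_j\phi'_j\ne0$, and put $\chi=\phi_j/\phi'_j$ on $O$. Equating the two expressions and using continuity gives

$$
\chi(a+b)=\chi(a)\chi(b)\qquad\text{whenever } |a|<a_0\text{ and } b,\,a+b\in O .
$$

Near zero this is Cauchy's equation. Since $\chi$ is continuous and $\chi(-a)=\overline{\chi(a)}$, there is a real $m_j$ with $\chi(a)=\exp(im_ja)$ for $|a|<a_0$. Thus $\chi(b)\exp(-im_jb)$ takes equal values at any two points of $O$ less than $a_0$ apart. As $O$ is dense, this function equals one throughout $O$. Hence $\epsilon_j$ has the law of $\epsilon'_j+m_j$.

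Cancel $\prod_{j\in J}\phi_j(t_j)$ from the two expressions for $\phi$. It follows that $(\alpha_JU,X_{J^c})$ under $M$ has the law of $(\alpha'_JU'-m_J,X_{J^c})$ under $M'$. The supports of the first components have the same affine hull. By B2, this means

$$
\operatorname{col}\alpha_J=\operatorname{col}\alpha'_J-m_J .
$$

By (F1), $q=q'$, and $\alpha'_Ju-m_J=\alpha_J\psi(u)$ for an invertible affine map $\psi$.

Replace $U'$ by $\psi(U')$, and absorb the resulting constants into $\epsilon'$. Now $\alpha'_J=\alpha_J$, and $\epsilon'_J$ has the law of $\epsilon_J$. Since $\alpha_J$ is injective, the two models give the same law of $(U,X_{J^c})$, and hence of $(U,X)$.

For any $j$, the variables $\alpha_j^\top u+\epsilon_j$ and $\alpha_j'^\top u+\epsilon'_j$ therefore have the same law for $P_U$-almost every $u$. No probability law is invariant under a nonzero shift. So $(\alpha_j-\alpha'_j)^\top U$ is almost surely constant, and B2 gives $\alpha_j=\alpha'_j$. ∎

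**Lemma 3.** *Assumptions B1–B2 imply C1–C2. Under C1–C2, the following hold.*

*(i) If $|T|\ge q$ and $g=g(X_{T^c},U)$ is integrable with $E(g\mid X)=0$, then $g=0$ almost surely.*

*(ii) Suppose that two models give the same law of $(X,U)$ and the same law of $(X,Y)$, and share at least $q$ null treatments. Then they have the same active set and the same effects.*

*Proof.* Under B1–B2 and for $|T|=q$, the matrix $\alpha_T$ is invertible. The Fourier transform of $\int P_T(\cdot\mid u)\mu(du)$ is $\widehat\mu(\alpha_T^\top t_T)\prod_{j\in T}\phi_j(t_j)$. If it vanishes, then $\widehat\mu$ vanishes on a dense set, so $\mu=0$. The other parts of C1–C2 are immediate. By marginalization, C2 extends to all $T$ with $|T|\ge q$.

For (i), fix a Borel set $B$ and define $\mu(du)=E\{g\,1(X_{T^c}\in B);\,U\in du\}$. Conditional independence gives

$$
\int P_T(\cdot\mid u)\,\mu(du)=E\{g\,1(X_{T^c}\in B)\,1(X_T\in\cdot)\}=0 .
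$$

Thus $\mu=0$ for every $B$, and $g=0$ almost surely.

For (ii), apply (i) to $g=K(B\mid X,U)-K'(B\mid X,U)$, with $B$ ranging over the rational half-lines. The kernels agree almost surely. By C1, the law of $(X,U)$ is equivalent to the product of Lebesgue measure and $P_U$. The claims follow. ∎

*Proof of Theorem 1.* Under (3), Lemma 1 gives

$$
\dim(W_M+W_{M'})\le(s+q)+(s'+q')-\rho<p .
$$

Choose $v\ne0$ orthogonal to $W_M+W_{M'}$. Lemma 2 gives $q=q'$ and, after relabeling, a common law of $(X,U)$. The support of $v$ lies in $N\cap N'$ and has more than $q$ elements by (F1). Lemma 3(ii) proves (a).

If $q+q'<p$, some nonzero vector is orthogonal to both $\operatorname{col}\alpha$ and $\operatorname{col}\alpha'$. Lemma 2 then gives the first claim in (b). Now $W_M$ and $W_{M'}$ both contain $W+\operatorname{col}\alpha$, which has dimension $q+r$. Under (4),

$$
\dim(W_M+W_{M'})\le s+s'+q-r<p,
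$$

and we conclude as before. Condition (4) is weaker than (3) because $\rho\le q+r$. ∎

### B Proofs of the corollaries and propositions

**Lemma 4.** *Assume B1–B2 and $s\le p-q$. If $j\in S$, then $W\not\subseteq\operatorname{col}\alpha+\mathbb R^{S\setminus\{j\}}$. In particular, $r\ge1$ when $s\ge1$.*

*Proof.* Since $\alpha_N$ has rank $q$, there is a $v$ with $\alpha^\top v=0$, $v_j=1$, and $v_l=0$ for the other $l\in S$. If the inclusion held, then $v\in V$. By (5) and continuity, we would have

$$
\Phi(t_S+ce_j,\alpha^\top t,\tau)\,\phi_j(t_j)=\Phi(t_S,\alpha^\top t,\tau)\,\phi_j(t_j+c)
$$

for all $t$, $c$ and $\tau$. The map $t\mapsto(t_S,\alpha^\top t)$ is onto. Setting $t_j=0$ shows that $\epsilon_j$ is independent of $(\epsilon_{S\setminus\{j\}},U,Y)$. The law of $Y$ given $(X_S,U)$ is then free of $X_j$, which contradicts $j\in S$. ∎

*Proof of Corollary 1.* Since $r\le s$, the hypothesis gives $s+q<p$. By (2), we can write $\Xi=\alpha\Delta_0+C$ with $C$ zero outside the rows in $S$. By Lemma 4, every row in $S$ is nonzero.

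Suppose that the nonzero rows of $\Xi-\alpha\Delta$ form a set $T$ with $|T|\le s$. Both $W_M$ and $\operatorname{col}\alpha+\mathbb R^T$ contain $W+\operatorname{col}\alpha$. Their sum therefore has dimension at most $2s+q-r<p$. Take $v\neq0$ orthogonal to this sum. Both residuals vanish on the support $J$ of $v$, so $\alpha_J(\Delta-\Delta_0)=0$. By (F1), $\Delta=\Delta_0$.

The last claim is trivial for $s=0$, and it follows from $r\ge1$ otherwise. ∎

The same two cases show that (4) holds whenever $s,s'\le(p-q)/2$. This gives the first row of the table.

*Proof of Corollary 2.* With $\rho=s+q$, condition (3) reads $s'+q'<p$. Also $W=W_M$, so $V=\{v:v_S=0,\ \alpha^\top v=0\}$. Any $q+1$ rows indexed by $N$ satisfy a linear relation, and by (F1) all its coefficients are nonzero. Hence every $j\in N$ lies in the support of some $v\in V$. ∎

**Lemma 5.** *The separating kernels form a dense $G_\delta$ subset of $\mathcal K_S$. For such a kernel and any $h$ in the support of $H$, there are Borel sets $B_n$ such that the law of $H$ given $Y\in B_n$ converges weakly to the point mass at $h$.*

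*Proof.* The laws of $(H,Y)$ with a fixed first marginal form a complete space under total variation. Let $O$ belong to a countable base of open sets, with $P(H\in O)>0$, and let $m\ge1$. Let $\mathcal G_{O,m}$ consist of the kernels for which some Borel set $B$ satisfies

$$
P(Y\in B,\ H\in O)>(1-1/m)\,P(Y\in B).
$$

This set is open. It is also dense. Indeed, given $K$, choose $y_0$ with $P(Y=y_0)=0$. On $O$, mix $K$ with the point mass at $y_0$, giving the latter an arbitrarily small positive weight. The new kernel satisfies the inequality with $B=\{y_0\}$.

The separating kernels are the intersection of the sets $\mathcal G_{O,m}$, so Baire's theorem gives the first claim. For the second, apply the definition to shrinking balls around $h$. ∎

*Proof of Proposition 1.* Define the matrix $L$ by $(LH)_S=X_S$ and $(LH)_N=\alpha_NU$. It has rank $|S|+q$ and column space $\operatorname{col}\alpha+\mathbb R^S$. The vector $X-LH$ consists of $\epsilon_N$ and zeros, and it is independent of $(H,Y)$. By (2), $\rho\le|S|+q$.

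(a) We have $\Gamma=L\Gamma_HL^\top$, where

$$
\Gamma_H=\operatorname{Cov}(Y_0,HH^\top)+\mathcal T(A),\qquad \mathcal T(A)=\operatorname{Cov}(H^\top AH,HH^\top).
$$

Since $H$ has a density, $\operatorname{tr}\{A\,\mathcal T(A)\}=\operatorname{Var}(H^\top AH)>0$ for $A\ne0$. Thus $\mathcal T$ is a linear bijection of the symmetric matrices, and $\det\Gamma_H$ is a nonzero polynomial in $A$. Where it does not vanish, $\Gamma$ has rank $|S|+q$, and Lemma 1 applies.

(b) Let $v\in V$. For small $c$, we have $R(cv,\cdot)=R(0,\cdot)$. By uniqueness of Fourier transforms,

$$
E\{\exp(icv^\top X)\mid Y\in B\}=\phi(cv)
$$

whenever $P(Y\in B)>0$. Passing to the limit along the sets in Lemma 5 gives

$$
\exp(icv^\top Lh)\prod_{j\in N}\phi_j(cv_j)=\phi(cv)
$$

for all small $c$ and every $h$ in the support of $H$. So $v^\top Lh$ is constant on this support, which lies in no hyperplane. Hence $L^\top v=0$, and $W\supseteq\operatorname{col}L$. ∎

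*Proof of Proposition 2.* The central limit theorem gives $\widehat\Gamma-\Gamma=O_p(n^{-1/2})$. By Lemma 1, $\ker\Gamma=V$. Let $\Pi$ project onto $V$. By Weyl's inequality, $\widehat\Pi$ has rank $p-s-q$ with probability tending to one. Spectral projections onto isolated groups of eigenvalues are smooth functions of a symmetric matrix, so $\widehat\Pi-\Pi=O_p(n^{-1/2})$. By Corollary 2, $\Pi e_j=0$ exactly when $j\in S$. The result follows. ∎

### C Proof of Theorem 2

We first construct two Gaussian treatment models with the same covariance matrix, together with sets $S\neq S'$. We then construct the outcomes. In both models the confounder is standard normal.

*Treatment models in case (a).* Let $G$ be a $(p-q)\times q$ matrix of operator norm less than one whose square submatrices are all nonsingular. A scaled Cauchy matrix will do. Put

$$
F=\begin{pmatrix}I_q\\ G\end{pmatrix}(I-G^\top G)^{-1/2},\qquad
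F'=\begin{pmatrix}G^\top\\ I_{p-q}\end{pmatrix}(I-GG^\top)^{-1/2}.
$$

Block multiplication gives $FF^\top-F'F'^\top=\Lambda:=\operatorname{diag}(I_q,-I_{p-q})$. In particular, the square matrix $(F,F')$ is invertible. Any $q$ rows of $F$ are linearly independent, and so are any $p-q$ rows of $F'$.

For a $q\times(q+q'-p)$ matrix $\Theta$, set

$$
\alpha=F(I+\Theta\Theta^\top)^{1/2},\qquad \alpha'=(F',F\Theta),\qquad D=2I,\qquad D'=2I+\Lambda .
$$

Then $\alpha\alpha^\top+D=\alpha'\alpha'^\top+D'$, and $\operatorname{col}\alpha+\operatorname{col}\alpha'=\mathbb R^p$.

On any set of $q'$ rows, the columns of $F'$ are independent and can be completed to a basis by columns of $F$. The corresponding minor of $\alpha'$ is therefore a nonzero polynomial in $\Theta$. We may thus choose $\Theta$ so that B2 holds in both models. Choose any sets $S\neq S'$ of sizes $s$ and $s'$.

*Treatment models in case (b).* Take any $\alpha=\alpha'$ satisfying B2, and take $D=D'=I$. Choose $S$ and $S'$ of sizes $s$ and $s'$ with $|S\cup S'|=\min(p,s+s')$. Since (4) fails and $r\ge1$, this union has at least $p-q+1$ elements. In particular, $S\ne S'$, and both sets are nonempty.

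*The observable subspace.* In both cases $W_M+W_{M'}=\mathbb R^p$, and this remains true if one index is removed from $S$ or from $S'$. By (F2), the space $\mathcal I=W_M\cap W_{M'}$ has dimension $s+q+s'+q'-p$, and each such removal lowers this dimension by one.

A real vector space is not a finite union of proper subspaces. Hence some nonzero $z\in\mathcal I$ lies in none of the spaces

$$
\operatorname{col}\alpha+\mathbb R^{S\setminus\{j\}}\ \ (j\in S),\qquad \operatorname{col}\alpha'+\mathbb R^{S'\setminus\{j\}}\ \ (j\in S').
$$

Choose a subspace $\mathcal L\subseteq\mathcal I$ containing $z$. In case (a), take $\dim\mathcal L=\rho$. In case (b), take $\dim\mathcal L=r$ and $\mathcal L\cap\operatorname{col}\alpha=\{0\}$. These choices are possible because (3) or (4), respectively, fails.

*The outcomes.* Let the columns of $\Xi$ be a basis of $\mathcal L$. Write $\Xi=\alpha\Delta+C$ with $C$ zero outside the rows in $S$. By the choice of $z$, every row in $S$ is nonzero. For small $\eta>0$, define

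$$
Z(x)=\eta\{\Delta^\top U+C^\top D^{-1}(x-\alpha U)\}+\epsilon_y,\qquad Y(x)=\|Z(x)\|^2,
$$

where $\epsilon_y$ is centered Gaussian with covariance $I-\eta^2(\Delta^\top\Delta+C^\top D^{-1}C)$. Define $M'$ in the same way, with the same $\Xi$ and $\eta$.

In each model, $X$ and $Z=Z(X)$ are centered and jointly Gaussian, with $\operatorname{Cov}(Z)=I$ and $\operatorname{Cov}(X,Z)=\eta\Xi$. The laws of $(X,Y)$ therefore agree.

Since $X-\eta\Xi Z$ is independent of $Z$, the function $R$ depends on $t$ only through $\Xi^\top t$. Thus $W\subseteq\mathcal L$. Since $\Gamma=2\eta^2\Xi\Xi^\top$, Lemma 1 gives $W=\mathcal L$. So $\rho$ or $r$ has the required value.

Finally, under $M$,

$$
EY(x)=\eta^2\|C^\top D^{-1}x\|^2+\text{constant}.
$$

This polynomial depends on exactly the coordinates in $S$. Its counterpart under $M'$ depends on exactly those in $S'$. ∎

### D Proof of Theorem 3

Let $M'$ be a competing model with the same law of $(X,Y)$, and write $N=S^c$. Fix $u$ in the support of $U$, and fix any $x_S$. By C1, the point $(x_S,u)$ lies in the support of $H$. Take the sets $B_n$ from Lemma 5. Under $M$, the law of $X$ given $Y\in B_n$ converges weakly to $\delta_{x_S}\otimes P_N(\cdot\mid u)$.

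*Step 1: $S\subseteq S'$.* Under $M'$, the law of $X_{N'}$ given $Y\in B_n$ is

$$
\int P'_{N'}(\cdot\mid u')\,\mu_n(du'),
$$

where $\mu_n$ is the law of $U'$ given $Y\in B_n$. These mixtures converge, so for each $\eta>0$ they all give mass at least $1-\eta$ to some compact set $\mathcal C$. The set $\{u':P'_{N'}(\mathcal C\mid u')\ge1/2\}$ then has $\mu_n$-measure at least $1-2\eta$, and it is bounded by C2. Thus $(\mu_n)$ is tight.

Let $\mu$ be a subsequential limit. By C1, the $N'$-marginal of $\delta_{x_S}\otimes P_N(\cdot\mid u)$ equals $\int P'_{N'}(\cdot\mid u')\mu(du')$. This mixture has a density, so $N'\cap S=\emptyset$. Consequently,

$$
P_{N'}(\cdot\mid u)=\int P'_{N'}(\cdot\mid u')\,\mu(du'). \tag{6}
$$

This step used only $|N'|\ge q$.

*Step 2: matching the latent states.* The left side of (6) is a product measure. Hence, for $j\in N'$ and any Borel set $B$,

$$
\int P'_{N'\setminus\{j\}}(\cdot\mid u')\,\{P'_j(B\mid u')-P_j(B\mid u)\}\,\mu(du')=0 .
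$$

Since $|N'|-1\ge q$, Assumption C2 shows that the term in braces vanishes for $\mu$-almost every $u'$. Letting $j$ range over $N'$ and $B$ over the rational half-lines, we find a point $\psi(u)$ with

$$
P'_{N'}(\cdot\mid\psi(u))=P_{N'}(\cdot\mid u).
$$

By C1–C2, both $u\mapsto P_{N'}(\cdot\mid u)$ and $u'\mapsto P'_{N'}(\cdot\mid u')$ are continuous injections. Therefore $\psi$ is well defined and injective on the support of $U$. By the Lusin–Souslin theorem, $\psi$ and its inverse are Borel measurable.

*Step 3: matching the effects.* In both models, $X_{N'}$ is independent of $(X_{S'},Y)$ given the confounder. For a Borel set $B$, the measure $P\{(X_{S'},Y)\in B,\ X_{N'}\in\cdot\}$ is thus a mixture of the laws $P'_{N'}(\cdot\mid u')$ in two ways. The mixing measures are

$$
P\{(X_{S'},Y)\in B,\ \psi(U)\in du'\}\quad\text{and}\quad P'\{(X_{S'},Y)\in B,\ U'\in du'\}.
$$

They are equal by C2. So $(X_{S'},Y,\psi(U))$ under $M$ has the law of $(X_{S'},Y,U')$ under $M'$.

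Since $\psi$ is injective and $S\subseteq S'$, it follows that $K'(\cdot\mid X,\psi(U))=K(\cdot\mid X,U)$ almost surely. By positivity, we may integrate over $P_U$ for almost every $x$, which gives $Q'_x=Q_x$. ∎

### E Proof of Theorem 4

(a) For a set $T$, let $\mathcal R_T$ be the linear space of variables $E\{g(X_T,U)\mid X\}$ with $g$ integrable. A competitor with active set $T$ can exist only if $E(Y\mid X)\in\mathcal R_T$. The values of $\beta$ satisfying this condition form an affine subspace of $\mathbb R^S$, possibly empty.

Suppose that $|T|\le k$ and $j\in S\setminus T$. If this subspace were all of $\mathbb R^S$, then taking differences would give $X_j\in\mathcal R_T$. That is, $E\{X_j-g(X_T,U)\mid X\}=0$ for some $g$. The complement of $T\cup\{j\}$ has at least $q$ elements, so Lemma 3(i) gives $X_j=g(X_T,U)$ almost surely. This contradicts C1.

Outside finitely many proper affine subspaces, every competitor therefore has $S'\supseteq S$. Lemma 3(ii) completes the proof.

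(b) Every competitor has $|N'|\ge q$. Step 1 of Section D gives $S'\supseteq S$, and Lemma 3(ii) applies.

(c) Choose $S'\supseteq S$ with $|S'|=k$. Its complement $T$ has fewer than $q$ elements. Let $\mathcal F=\sigma(X_{S'},\alpha_TU)$. Let $\ell$ be the marginal density of $X_{S'}$ divided by its conditional density given $U$, evaluated at $(X_{S'},U)$. Then $0<\ell<\infty$ almost surely, and $E\ell=1$.

The variable $\ell$ is not almost surely equal to an $\mathcal F$-measurable one. Otherwise, for $j\in S'$, the law of $X_j$ given $U$ would depend only on $\alpha_TU$. Then $\alpha_j^\top U$ would be a function of $\alpha_TU$. This is impossible, because $(\alpha_TU,\alpha_j^\top U)$ has a density by B2.

Put $b=\ell/(1+\ell)$ and $\pi=\pi(X_S,U)$, and define

$$
g(X_{S'},U)=\pi\left\{b-\frac{E(\pi b\mid\mathcal F)}{E(\pi\mid\mathcal F)}\right\}.
$$

Then $|g|\le\pi$ and $E(g\mid\mathcal F)=0$. Since $X_T=\alpha_TU+\epsilon_T$ and $\epsilon_T$ is independent of $(X_{S'},U)$, we also have $E(g\mid X)=0$.

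Moreover, $E(g\ell\mid\mathcal F)$ equals $E(\pi\mid\mathcal F)$ times the covariance of $b$ and $\ell$ under the conditional law given $\mathcal F$, reweighted by $\pi$. As $b$ is strictly increasing in $\ell$, this covariance is nonnegative, and it vanishes only where $\ell$ is conditionally degenerate. Hence $E(g\ell)>0$.

Choose a set $B$ with $0<\nu(B)<1$, and define

$$
K'(dy\mid x,u)=K(dy\mid x,u)+g(x_{S'},u)\{1_B(y)-\nu(B)\}\,\nu(dy).
$$

This is a probability kernel with at most $k$ active treatments. It gives the same law of $(X,Y)$, because $E(g\mid X)=0$. However,

$$
\int\{Q'_x(B)-Q_x(B)\}\,P_X(dx)=\nu(B)\{1-\nu(B)\}\,E(g\ell)>0,
$$

so the effects differ. ∎
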